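\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\g}{\mathfrak g}
\newcommand{\kk}{\mathfrak k}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Alt}{\operatorname{Alt}}

\begin{document}

\title[Spherical modules and periplectic supercharacters]
{Spherical modules for $(\gl(n|n),\mf q(n))$ and supercharacters of periplectic Lie superalgebras}
\author{Claude}
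\date{Autonomous unpublished manuscript}

\begin{abstract}
A Cartan--Helgason theorem is proved for the symmetric pair $(\gl(n|n),\mf q(n))$. It applies to simple highest weight modules of arbitrary complex weights. In particular, a finite-dimensional simple module has a $\mf q(n)$-invariant vector if and only if it is maximally atypical. We compute the relative $\mf q(n)$-cohomology of these modules, and we show that their zonal spherical functions are exactly the irreducible supercharacters of the periplectic Lie superalgebra $\mf p(n)$.
\end{abstract}

\subjclass[2020]{17B10}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
Harmonic analysis on a compact symmetric space starts with two problems: to find the simple modules that have a vector fixed by the symmetric subgroup, and to compute their zonal spherical functions. The first is solved by the Cartan--Helgason theorem \cite{He}. For a symmetric pair $(\g,\kk)$ of Lie superalgebras there is a new difficulty, since a $\kk$-invariant functional on a finite-dimensional highest weight module need not descend to the simple quotient.

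Alldridge and Schmittner \cite{AS} proved a super Cartan--Helgason theorem for sufficiently large highest weights. Sergeev and Veselov \cite{SV} treated simple modules for $(\gl(m|2n),\mf{osp}(m|2n))$ under a typicality assumption. Sherman \cite{Sh2} determined the highest weights of the spherical, not necessarily simple, highest weight modules for a large class of pairs, and he singled out the question of which simple modules are spherical. These works concern involutions that preserve an even invariant form.

\subsection{}
The Lie superalgebra $\gl(n|n)$ also has involutions that change the sign of the supertrace form. Their fixed points are the periplectic and queer Lie superalgebras $\mf p(n)$ and $\mf q(n)$. In the periplectic case Sergeev \cite{Se} showed that the bispherical functions of polynomial representations are Schur $Q$-functions. This is the earlier result closest to ours.

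The pair $(\gl(n|n),\mf q(n))$ is known to be spherical and to have an Iwasawa decomposition \cite{Sh1}. To our knowledge, neither its simple spherical modules nor its spherical functions have been determined. Every candidate module is maximally atypical, so there is no typical case to start from. All the candidates have the same central character, so the center of $U(\g)$ does not separate their spherical functions.

\subsection{}
We solve both problems for this pair. For a Borel subalgebra opposite to its image under the involution, a simple highest weight module has a nonzero $\mf q(n)$-invariant functional if and only if its highest weight vanishes on the diagonal matrices in $\mf q(n)$ (Theorem~\ref{thm:CH}). There is no integrality, dominance or genericity assumption. For finite-dimensional simple modules we also express all relative $\mf q(n)$-cohomology groups in terms of Kazhdan--Lusztig polynomials (Theorem~\ref{thm:coh}).

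Our main result (Theorem~\ref{thm:main}) identifies the zonal spherical functions of the finite-dimensional simple modules with the irreducible supercharacters of $\mf p(n)$. As one consequence, such a module has a trivial direct summand over $\mf q(n)$ exactly when the corresponding simple $\mf p(n)$-module has nonzero superdimension (Corollary~\ref{cor:summand}). The same cap diagrams are known to govern representations of $\gl(n|n)$ and of $\mf p(n)$ \cite{BS,ES}, and the theorem gives a direct relation between the two theories.

\subsection{}
The Cartan--Helgason theorem follows by playing the parity of the superspace against the parity vanishing of Kazhdan--Lusztig theory \cite{Br,CLW,BLW}; this use of parity is in the spirit of \cite{CPS}. For the main result we show that certain translation functors for $\gl(n|n)$ act on spherical functions in the same way as the translation functors for $\mf p(n)$ of \cite{B+} act on supercharacters. Here we use Harish-Chandra's radial parts (cf.~\cite{CM}). The idea of letting translation functors act on spherical functions appears in \cite{SV}. The final induction, which moves the entries of a weight apart, is modeled on Brundan's algorithm for canonical bases \cite{Br}.

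\subsection{}
Section~\ref{sec:prelim} introduces the symmetric pair and the translation functors. The spherical simple modules are classified in Section~\ref{sec:CH}. In Section~\ref{sec:sph} we compute the spherical functions of generic weights and deduce how translation functors act on all spherical functions. The comparison with $\mf p(n)$ is carried out in Section~\ref{sec:p}.

\vspace{.2cm}\noindent{\bf Notation.}
The ground field is $\C$. Let $e_1,\dots,e_n$ be the standard basis of $\C^n$. For $a\in\C^n$ we put $|a|=\sum_i a_i$ and $\hat a=a+(n-1,\dots,1,0)$. Let $X^+=\{a\in\Z^n\mid a_1\ge\dots\ge a_n\}$; for $a\in X^+$ we also regard $\hat a$ as an $n$-element subset of $\Z$. The simple $GL_n$-module of highest weight $a\in X^+$ is $W_a$. Its character is $s_a=\Alt(t^{\hat a})/\Delta$, where $\Alt=\sum_{w\in S_n}\operatorname{sgn}(w)w$ and $\Delta=\prod_{i<j}(t_i-t_j)$. We set $s_a=0$ for $a\notin X^+$.

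\section{The symmetric pair and translation functors}\label{sec:prelim}

\subsection{The pair $(\gl(n|n),\mf q(n))$}
Let $V=\C^{n|n}$, with even basis vectors indexed by $1,\dots,n$ and odd ones by $\bar1,\dots,\bar n$. Let $\g=\gl(V)$, with matrix units $e_{rs}$ and Cartan subalgebra $\mf h$ of diagonal matrices. Let $\ep_i,\delta_i\in\mf h^*$ be dual to $e_{ii},e_{\bar i\bar i}$. The \emph{degree} of a weight is the sum of the coefficients of the $\ep_i$. This gives the grading $\g=\g_{-1}\oplus\g_0\oplus\g_1$, where $\g_0=\gl(n)\oplus\gl(n)$.

Define an involution of $\g$ by $\sigma(e_{rs})=e_{\bar r\bar s}$, where $\bar{\bar i}=i$. Its fixed points form the queer Lie superalgebra $\kk=\mf q(n)$, and $\kk_{\bar0}$ is the diagonal copy of $\gl(n)$ in $\g_0$. Let $\mf b=\mf h\oplus\mf n$ be the Borel subalgebra of upper triangular matrices for the order
\[
1<\dots<n<\bar n<\dots<\bar1 .
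\]
Then $\sigma(\mf n)=\mf n^-$. Writing $\mf h=\mf t\oplus\mf a$ for the decomposition into the $+1$ and $-1$ eigenspaces of $\sigma$, we have
\begin{equation}\label{eq:Iwasawa}
\g=\kk\oplus\mf a\oplus\mf n,\qquad \kk\cap\mf b=\mf t .
\end{equation}
The weights that vanish on $\mf t$ are
\[
\la_a=\sum_{i=1}^n a_i(\ep_i-\delta_i)\qquad(a\in\C^n).
\]
The weight $\la_a$ has degree $|a|$. Its $\rho$-shifted coordinates, listed in the above order, are
\begin{equation}\label{eq:palindrome}
(\hat a_1,\dots,\hat a_n\mid \hat a_n,\dots,\hat a_1).
\end{equation}

Let $M(\la)$, $\nabla(\la)$ and $L(\la)$ be the Verma, dual Verma and simple modules in the BGG category $\mc O$. We abbreviate $L(a)=L(\la_a)$ and $\nabla(a)=\nabla(\la_a)$. By \eqref{eq:palindrome}, the maximally atypical finite-dimensional simple modules are the $L(a)$ with $a\in X^++\C(1,\dots,1)$. Adding a multiple of $(1,\dots,1)$ to $a$ twists $L(a)$ by a multiple of the supertrace, which vanishes on $\kk$. So for finite-dimensional modules it is enough to consider $a\in X^+$.

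\subsection{Translation functors on the principal block}\label{subsec:transl}
Let $\mc F$ be the category of finite-dimensional weight modules of $\g$ with integer weights, in which the parity of a weight space is the sum of the coefficients of the $\delta_i$ modulo $2$. Its principal block $\mc F_0$ has simple objects $L(a)$, $a\in X^+$. Let $P(a)$ be the projective cover of $L(a)$. Let $K(a)$ be the Kac module, induced from the $(\g_0\oplus\g_1)$-module $W_a\boxtimes W_a^*$.

The \emph{caps} of $a\in X^+$ are drawn as follows. Take the elements of $\hat a$ in decreasing order, and join each to the nearest larger integer that is neither in $\hat a$ nor already an end of a cap. For a set $S$ of caps, let $a^S\in X^+$ be obtained by replacing, in $\hat a$, the left end of each cap in $S$ by its right end.

For $M\in\mc F$, the element
\[
\Omega=(n-1)+\sum_{r,s}(-1)^{p(s)}e_{rs}\otimes e_{sr},
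\]
where $p(s)$ is the parity of the index $s$, acts on $M\otimes V$ as a $\g$-endomorphism with integer eigenvalues. Let $F_iM$ be its generalized $i$-eigenspace. For $M\in\mc F_0$, let $T_iM$ be the component of $F_iM\otimes V^*$ in $\mc F_0$. In the usual notation $T_i=E_iF_i$. We use the following results of Brundan \cite{Br}; see \cite{BS} for their formulation with caps.
\begin{itemize}
\item[(G1)] The functor $T_i$ is exact and self-adjoint. If $\hat a$ contains exactly one of $i,i+1$, then $T_iK(a)$ has a Kac flag with two factors: $K(a)$, and the Kac module obtained by interchanging $i$ and $i+1$ in $\hat a$. Otherwise $T_iK(a)=0$.
\item[(G2)] The module $P(a)$ has a Kac flag whose factors are the $2^n$ modules $K(a^S)$, each occurring once.
\end{itemize}

\begin{lem}\label{lem:G}
Let $b\in X^+$.
\begin{enumerate}
\item If $\hat b$ contains no two consecutive integers, then $T_{\hat b_1}\cdots T_{\hat b_n}L(c)=0$ for all $c\in X^+\setminus\{b\}$.
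\item If $i+1\in\hat b$, then there is exactly one $c\in X^+$ with $[T_iL(c):L(b)]\ne0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Suppose that $T_{\hat b_1}\cdots T_{\hat b_n}L(c)$ has a composition factor $L(d)$. By adjunction, $P(c)$ is a summand of $T_{\hat b_n}\cdots T_{\hat b_1}P(d)$. The pairs $\{\hat b_j,\hat b_j+1\}$ are disjoint. So by (G1), for every Kac factor $K(c')$ of $P(c)$, the set $\hat c'$ contains exactly one element of each pair. This applies to $c'=c$. If $\hat b_j+1\in\hat c$, then moving this element to the right end of its cap gives a Kac factor that contains neither element, a contradiction. Hence $\hat c=\hat b$.

(2) Adding or removing the cap with left end $i+1$ in $S$ changes whether $i+1$ lies in $\widehat{b^S}$, and does not affect $i$. So exactly half of the Kac factors of $P(b)$ contain exactly one of $i,i+1$. By (G1), the projective module $T_iP(b)$ has $2^n$ Kac factors. By (G2) it is indecomposable, say $T_iP(b)\cong P(c)$. The claim follows from $[T_iL(c'):L(b)]=\dim\Hom(T_iP(b),L(c'))$.
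\end{proof}

\section{Spherical simple modules}\label{sec:CH}

\subsection{A parity property}

\begin{prop}\label{prop:parity}
Let $a,b\in\C^n$. If $\Ext^1_{\mc O}(L(a),\nabla(b))\ne0$, then $|a|-|b|$ is an odd integer.
\end{prop}

\begin{proof}
The hypothesis forces $a-b\in\Z^n$. Assume first that $a,b\in\Z^n$. Choose a large finite interval $I\subset\Z$ containing all entries of $\hat a$ and $\hat b$. We recall two results.

First, by \cite[\S\S2--3]{BLW}, the weights whose shifted coordinates $(x_1,\dots,x_n\mid y_1,\dots,y_n)$ all lie in $I$ label a highest weight subquotient of $\mc O$. It is equivalent, as a highest weight category, to a sum of blocks of a parabolic category $\mc O$ for $\gl(n|I|)$, where $n|I|$ denotes the product of $n$ and the cardinality of $I$. The corresponding $\rho$-shifted weight of this Lie algebra is obtained by replacing each $y_r$ by the decreasing list of the elements of $I\setminus\{y_r\}$. Passing to a highest weight subquotient preserves $\Ext^1$ from a simple object to a costandard object.

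Second, in an integral block of category $\mc O$ for a general linear Lie algebra, possibly singular or parabolic, $\Ext^1$ from a simple object to a costandard object vanishes unless the two shifted weights $z$ have inversion numbers
\[
\operatorname{inv}(z)=\#\{r<s\mid z_r>z_s\}
\]
of opposite parity \cite{So}.

It remains to compute $\operatorname{inv}(z)$ modulo $2$ for the sequence $z$ attached to \eqref{eq:palindrome}. Write $x=\hat a$, let $[\,\cdot\,]$ denote the indicator of a condition, and ignore constants that depend only on $n$ and $I$. There are three kinds of inversions.
\begin{itemize}
\item The first $n$ entries contribute $\operatorname{inv}(x)$.
\item An entry $x_r$ and a list $I\setminus\{y\}$ contribute $x_r+[y<x_r]$.
\item A list $I\setminus\{y\}$ and a later list $I\setminus\{y'\}$ contribute $y+y'+[y>y']$.
\end{itemize}
Let $u=\#\{r<s\mid x_r\ne x_s\}$. The sequence $y$ is the reverse of $x$, so $\operatorname{inv}(x)+\operatorname{inv}(y)=u$. The total is therefore
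\[
\operatorname{inv}(x)+\big(n|x|+u\big)+\big((n-1)|x|+\operatorname{inv}(y)\big)\equiv|x|\pmod 2 .
\]
Since $|\hat a|-|\hat b|=|a|-|b|$, this proves the integral case.

For general weights we use \cite{CMW}. A block of $\mc O$ is equivalent to an integral block for a direct sum of general linear Lie superalgebras, with one summand for each class of shifted coordinates modulo $\Z$. Simple and dual Verma modules correspond to the outer tensor products of those given by the subsequences in each class. These subsequences of \eqref{eq:palindrome} are again of the form \eqref{eq:palindrome}, and each can be made integral by a twist. By the K\"unneth formula, $a$ and $b$ agree in all classes but one, and in that class the integral case applies.
\end{proof}

\subsection{The Cartan--Helgason theorem}
A linear functional $\eta$ on a $\g$-module $M$ is called \emph{invariant} if $\eta(\kk M)=0$. We allow it to have either parity.

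\begin{thm}\label{thm:CH}
Let $\la\in\mf h^*$. The space of invariant functionals on $L(\la)$ is one-dimensional if $\la=\la_a$ for some $a\in\C^n$, and is zero otherwise. A nonzero invariant functional does not vanish on the highest weight space.
\end{thm}

\begin{proof}
By \eqref{eq:Iwasawa}, $M(\la)\cong U(\kk)\otimes_{U(\mf t)}\C_\la$ as a $\kk$-module. So the statements hold with $M(\la)$ in place of $L(\la)$. We have to show that the nonzero invariant functional $\eta$ on $M(\la_a)$ factors through $L(a)$. Being unique up to a scalar, $\eta$ is homogeneous.

Let $N$ be the quotient of $M(\la_a)$ by the largest submodule contained in $\ker\eta$. Suppose that the maximal proper submodule $N'$ of $N$ is nonzero. Let $\mu$ be a maximal weight of $N'$ and let $0\ne v\in N'_\mu$. Then $\mf nv=0$, so $U(\g)v=U(\kk)v$. As $\eta$ is nonzero on this submodule, we get $\eta(v)\ne0$. Hence $\mu=\la_b$ for some $b$, and $v$ has the same parity as the highest weight vector. This means that $|a|-|b|$ is even.

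On the other hand, the maximality of $\mu$ gives $\Hom(N',\nabla(b))\ne0$, while $\Hom(N,\nabla(b))=0$ because $N$ has highest weight $\la_a\ne\la_b$. The sequence $0\to N'\to N\to L(a)\to0$ now shows that $\Ext^1_{\mc O}(L(a),\nabla(b))\ne0$. This contradicts Proposition~\ref{prop:parity}.
\end{proof}

\begin{cor}\label{cor:CH}
A finite-dimensional simple $\g$-module $L$ has $L^\kk\ne0$ if and only if it is maximally atypical. In that case $L^\kk$ is spanned by one vector, whose highest weight component is nonzero.
\end{cor}

\begin{proof}
The map $e_{rs}\mapsto e_{sr}$ extends to an anti-automorphism of the associative algebra $U(\g)$, and it preserves $\kk$. The associated contravariant form on $L$ is nondegenerate, and distinct weight spaces are orthogonal. It identifies $L^\kk$ with the space of invariant functionals.
\end{proof}

\subsection{Relative cohomology}
For $a,b\in X^+$ put
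\[
p_{b,a}(q)=\sum_{j\ge0}q^j\dim\Ext^j_{\mc F}(K(b),L(a))
=\sum_{j\ge0}q^j\,[H^j(\g_1,L(a)):W_b\boxtimes W_b^*].
\]
These Kazhdan--Lusztig polynomials are computed in \cite[\S\S3--4]{Br} from the dual canonical basis. In particular, $p_{b,a}(q)$ involves only powers $q^j$ with $j\equiv|a|-|b|\pmod2$.

\begin{thm}\label{thm:coh}
For $a\in X^+$ we have
\[
\sum_{j\ge0}q^j\dim H^j(\kk,\kk_{\bar0};L(a))=\sum_{b\in X^+}p_{b,a}(q).
\]
\end{thm}

\begin{proof}
The map $x\mapsto x+\sigma(x)$ identifies $\g_1$ with $\kk_{\bar1}$ as a $\kk_{\bar0}$-module. So the relative cochains are $C^j=\Hom(S^j(\g_1),L(a))^{\kk_{\bar0}}$. Grade this finite-dimensional space by the degree $w$ of weights. The differential is the sum of the differential for $\g_1$-cohomology, which preserves $w$, and a term that lowers $w$ by $2$.

We obtain a convergent spectral sequence whose first page is $H^j(\g_1,L(a))^{\kk_{\bar0}}$. The module $W_b\boxtimes W_c^*$ has one $\kk_{\bar0}$-invariant if $b=c$ and none otherwise. So the first page has Poincar\'e series $\sum_bp_{b,a}(q)$, and it is concentrated in bidegrees with $j\equiv|a|-w\pmod 2$. All further differentials raise $j$ by one and preserve the parity of $w$. Hence they vanish.
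\end{proof}

\section{Spherical functions}\label{sec:sph}

\subsection{Spherical triples}
A \emph{triple} $\tau=(M,\eta,\xi)$ consists of a module $M\in\mc F$, an invariant functional $\eta$ on $M$, and a vector $\xi\in M^\kk$. Since $\mf t\xi=0$, we can write $\xi=\sum_{b\in\Z^n}\xi_b$ with $\xi_b$ of weight $\la_b$. The \emph{spherical function} of $\tau$ is
\[
\varphi(\tau)=\sum_b\eta(\xi_b)\,t^b=\eta(g_t\xi),\qquad g_t=\operatorname{diag}(t_1,\dots,t_n\mid1,\dots,1).
\]
It is additive on direct sums and multiplicative on tensor products, where we put $(\eta\otimes\eta')(m\otimes m')=\eta(m)\eta'(m')$. By Corollary~\ref{cor:CH}, a module with no composition factor in $\mc F_0$ has no $\kk$-invariants. Thus $\xi$ always lies in the component of $M$ in $\mc F_0$.

If we decompose $M$ into simple $\g_0$-modules, then a summand $W_b\boxtimes W_c^*$ contributes a multiple of $s_b$ to $\varphi(\tau)$ when $b=c$, and contributes zero otherwise. In particular $\varphi(\tau)$ is symmetric.

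Let $a\in X^+$. The top degree component of $L(a)$ is $W_a\boxtimes W_a^*$. By Theorem~\ref{thm:CH} and Corollary~\ref{cor:CH}, there is a triple $\tau_a=(L(a),\eta,\xi)$ with
\begin{equation}\label{eq:phi}
\varphi_a:=\varphi(\tau_a)=s_a+(\text{terms of degree}<|a|).
\end{equation}
This condition determines $\varphi_a$, the \emph{zonal spherical function} of $L(a)$.

Let $\mc J$ be the algebra of symmetric Laurent polynomials $\psi\in\C[t_1^{\pm1},\dots,t_n^{\pm1}]$ such that $\psi(z,z^{-1},t_3,\dots,t_n)$ is independent of $z$. For $n=1$ there is no condition. Put
\[
R=\prod_{i<j}(1-t_i^{-1}t_j^{-1}).
\]

\begin{lem}\label{lem:J}
\begin{enumerate}
\item Every spherical function belongs to $\mc J$.
\item If $\psi\in\mc J$ is a linear combination of polynomials $s_b$ with $b_i-b_{i+1}\ge n$ for all $i$, then $R$ divides $\psi$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume $n\ge2$.

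(1) Let $x=e_{1\bar2}+e_{\bar12}\in\kk$ and $y=e_{\bar21}$. If $t_1t_2=1$, then $g_txg_t^{-1}=t_1x$, so $xg_t\xi=0$. Hence $\eta((xy+yx)g_t\xi)=0$. The element $[x,y]=e_{11}+e_{\bar2\bar2}$ acts on $\xi_b$ by $b_1-b_2$. Thus $\sum_b(b_1-b_2)\eta(\xi_b)t^b$ vanishes when $t_1t_2=1$, as required.

(2) Substitute $(t_1,t_2)=(z,z^{-1})$ in $\Delta\psi$. Since $\psi\in\mc J$, the result involves only powers $z^k$ with $|k|\le n-1$. Since $\Delta\psi$ is a combination of the $\Alt(t^{\hat b})$, it involves only powers with $|k|>n$. So $\psi$ vanishes when $t_1t_2=1$, and the claim follows by symmetry.
\end{proof}

Identify $V\otimes V^*$ with the adjoint module $\g$. The odd element $J=\sum_j(e_{j\bar j}-e_{\bar jj})$ supercommutes with $\kk$. Hence $\eta_J(x)=\operatorname{str}(Jx)$ is an invariant functional on $\g$. As $\eta_J(e_{j\bar j})=\eta_J(e_{\bar jj})=1$, we have
\begin{equation}\label{eq:adjoint}
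\varphi(\g,\eta_J,J)=\sum_j(t_j-t_j^{-1}).
\end{equation}
For a triple $\tau=(M,\eta,\xi)$ and a polynomial $f\in\C[z]$, define a new triple
\[
\tau^f=\big(M\otimes V\otimes V^*,\ \eta\otimes\eta_J,\ (f(\Omega)\otimes1)(\xi\otimes J)\big).
\]
If $M\in\mc F_0$, let $T_i\tau$ be the triple on the summand $T_iM$ obtained by restricting $\eta\otimes\eta_J$ and projecting $\xi\otimes J$. Then $\varphi(T_i\tau)=\varphi(\tau^f)$ whenever $f(\Omega)$ is the projection of $M\otimes V$ onto $F_iM$.

\subsection{Generic weights}
We call $a\in X^+$ \emph{generic} if $a_i-a_{i+1}\ge2n+2$ for all $i$.

\begin{prop}\label{prop:generic}
If $a$ is generic, then $\varphi_a=Rs_a$, and for all $f\in\C[z]$ we have
\begin{equation}\label{eq:generic}
\varphi(\tau_a^f)=R\sum_{j=1}^nf(\hat a_j)\,(s_{a+e_j}-s_{a-e_j}).
\end{equation}
\end{prop}

\begin{proof}
We first find the lowest degree component of $L(a)$. Pass from $\mf b$ to $(\mf b\cap\g_0)\oplus\g_{-1}$ by odd reflections, using each root $\ep_i-\delta_j$ once. If the shifted coordinates at $i$ and $\bar j$ are different, then the highest weight decreases by $\ep_i-\delta_j$ and these coordinates keep their values. If they are equal, then the highest weight is unchanged and both coordinates move by one. Since $a$ is generic, the second case occurs exactly for $i=j$. So the lowest degree component of $L(a)$ is $W_{a'}\boxtimes W_{a'}^*$, where $a'=a-(n-1,\dots,n-1)$. It has degree $|a|-n(n-1)$.

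If $W_b\boxtimes W_b^*$ occurs in $K(a)$ or in $K(a)\otimes\g$, then $-n-1\le b_i-a_i\le1$ for all $i$. By Lemma~\ref{lem:J}, both $\varphi_a$ and $\varphi(\tau_a^f)$ are therefore divisible by $R$. The top component of $R$ is $1$, and its bottom component is $\pm(t_1\cdots t_n)^{1-n}$, of degree $-n(n-1)$. It follows that $\varphi_a/R$ is homogeneous of degree $|a|$. By \eqref{eq:phi} it equals $s_a$.

For $f=1$, formula \eqref{eq:generic} now follows from \eqref{eq:adjoint} and the Pieri rule. For general $f$, the degrees occurring in $\varphi(\tau_a^f)$ lie between $|a'|-1$ and $|a|+1$. They are congruent to $|a|+1$ modulo $2$, since this is the parity of $\xi\otimes J$. Hence $\varphi(\tau_a^f)/R$ has components only in degrees $|a|+1$ and $|a|-1$. So it suffices to compare the two sides of \eqref{eq:generic} in the two extreme degrees $|a|+1$ and $|a'|-1$.

The components of $L(a)\otimes V\otimes V^*$ in these degrees are
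\begin{align*}
(W_a\boxtimes W_a^*)\otimes V_{\bar0}\otimes V_{\bar1}^*&=\bigoplus_{j,l}W_{a+e_j}\boxtimes W_{a+e_l}^*,\\
(W_{a'}\boxtimes W_{a'}^*)\otimes V_{\bar1}\otimes V_{\bar0}^*&=\bigoplus_{j,l}W_{a'-e_l}\boxtimes W_{a'-e_j}^*.
\end{align*}
The terms of $\Omega$ involving odd root vectors act on them by zero. Recall that the tensor Casimir of $\gl(n)$ acts on $W_{c+e_j}\subset W_c\otimes\C^n$ by $c_j-j+1$. So $\Omega$ acts on the $(j,l)$ summand in the first line by
\[
(n-1)+(a_j-j+1)=\hat a_j,
\]
and on the $(j,l)$ summand in the second line by
\[
(n-1)-(-a'_j-n+j)=\hat a_j .
\]
Thus replacing $1$ by $f$ multiplies the coefficients of $s_{a+e_j}$ and $s_{a'-e_j}$ in the spherical function by $f(\hat a_j)$. The same is true of the right-hand side of \eqref{eq:generic}.
\end{proof}

\subsection{Radial parts}
Let
\[
\mc A_0=\C[[t_2/t_1,\dots,t_n/t_{n-1},1/t_n]],\qquad \mc A=\mc A_0[t_1^{\pm1},\dots,t_n^{\pm1}].
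\]
Let $\mc A[\partial]$ be the ring of differential operators in $\partial_j=t_j\,\partial/\partial t_j$ with coefficients in $\mc A$. For a triple $\tau=(M,\eta,\xi)$ and $u\in U(\g)$, put $\varphi_u(\tau)=\sum_b\eta(u\xi_b)t^b$.

\begin{lem}\label{lem:radial}
For each $u\in U(\g)$ there is $A_u\in\mc A[\partial]$ such that $\varphi_u(\tau)=A_u\varphi(\tau)$ for all triples $\tau$.
\end{lem}

\begin{proof}
Let $U_d$ be the PBW filtration of $U(\g)$. By \eqref{eq:Iwasawa},
\[
U_d=\kk U_{d-1}+(U(\mf a)\cap U_d)+U_{d-1}\mf n .
\]
On the first summand $\varphi_u=0$. On the second, $\varphi_u$ is obtained from $\varphi$ by applying a polynomial in the $\partial_j$.

For the third, let $x\in\mf n$ have root $\alpha$. Then $\alpha-\sigma(\alpha)=\la_\gamma$, where $\gamma$ is $e_i-e_j$ with $i<j$, or $e_i+e_j$. So $t^{-\gamma}$ lies in the maximal ideal of $\mc A_0$. The relation $(x+\sigma(x))\xi=0$ gives $x\xi_b=-\sigma(x)\xi_{b+\gamma}$, and hence
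\[
\varphi_{ux}(\tau)=-t^{-\gamma}\varphi_{u\sigma(x)}(\tau).
\]

Let $\Phi$ be the column vector of the $\varphi_u(\tau)$, with $u$ running over a basis of $U_d$. We have shown that $\Phi=A\varphi(\tau)+B\Phi$. Here $A$ is a column of polynomials in the $\partial_j$, and $B$ is a matrix over the maximal ideal of $\mc A_0$, both independent of $\tau$. Therefore $\Phi=(1-B)^{-1}A\varphi(\tau)$.
\end{proof}

\subsection{Translation functors on spherical functions}
The element $D=R/\Delta$ is invertible in $\mc A$, so every element of $\mc A$ is uniquely a series in the $Dt^c$, $c\in\Z^n$. For $i\in\Z$, define an operator $\theta_i$ on $\mc A$ termwise by
\[
\theta_i(Dt^c)=\sum_{j:\,c_j=i}D\,(t^{c+e_j}-t^{c-e_j}).
\]
The operator $\theta_i$ raises degrees by at most one, and $\theta_i\theta_l=\theta_l\theta_i$ for $|i-l|>1$. Since $Rs_a=D\Alt(t^{\hat a})$, we have for $a\in X^+$
\begin{equation}\label{eq:theta}
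\theta_i(Rs_a)=
\begin{cases}
R\,(s_{a+e_j}-s_{a-e_j})&\text{if } i=\hat a_j,\\
0&\text{if } i\notin\hat a.
\end{cases}
\end{equation}

\begin{prop}\label{prop:transl}
For every triple $\tau$ on a module in $\mc F_0$ and every $i\in\Z$, we have $\varphi(T_i\tau)=\theta_i\varphi(\tau)$.
\end{prop}

\begin{proof}
Fix $f\in\C[z]$, and write $f(\Omega)$ as an element of $U(\g)\otimes\operatorname{End}(V)$. Since $J$ and $\eta_J$ are odd, only even elements of $\operatorname{End}(V)$ contribute to $\varphi(\tau^f)$, and no signs depending on $\tau$ arise. Hence
\[
\varphi(\tau^f)=\sum_j\big(t_j\varphi_{u_j}(\tau)+t_j^{-1}\varphi_{u'_j}(\tau)\big)
\]
for certain $u_j,u'_j\in U(\g)$ independent of $\tau$. By Lemma~\ref{lem:radial} there is $A^f\in\mc A[\partial]$ with $\varphi(\tau^f)=A^f\varphi(\tau)$ for all $\tau$. We claim that $A^f$ equals
\[
B^f:=D\circ\sum_j(t_j-t_j^{-1})f(\partial_j)\circ D^{-1}=\sum_{l\in\Z}f(l)\,\theta_l .
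\]

Write $D^{-1}(A^f-B^f)D=\sum_\beta t^\beta h_\beta(\partial)$ with polynomials $h_\beta$. By the definition of $\mc A$, the height $\sum_j(n+1-j)\beta_j$ is bounded above on the $\beta$ with $h_\beta\ne0$. By Proposition~\ref{prop:generic} and \eqref{eq:theta}, this operator kills $\Alt(t^{\hat a})$ for all generic $a$. Fix $\beta$ and take the coefficient of $t^{\hat a+\beta}$:
\[
\sum_{w\in S_n}\operatorname{sgn}(w)\,h_{\beta+\hat a-w\hat a}(w\hat a)=0 .
\]
If all differences $a_j-a_{j+1}$ are large enough, then the terms with $w\ne1$ vanish by the height bound. So $h_\beta$ vanishes on a Zariski dense set, and the claim follows.

Thus $\varphi(\tau^f)=\sum_lf(l)\theta_l\varphi(\tau)$ for all $f$ and all $\tau=(M,\eta,\xi)$. Fix $c\in\Z^n$. Only the indices $l\in\{c_1\pm1,\dots,c_n\pm1\}$ contribute to the coefficient of $Dt^c$ on the right. By the Chinese remainder theorem we can choose $f$ such that $f(l)=\delta_{il}$ for these $l$, and such that $f(\Omega)$ is the projection onto $F_iM$. Then $\varphi(\tau^f)=\varphi(T_i\tau)$, so $\varphi(T_i\tau)$ and $\theta_i\varphi(\tau)$ have the same coefficient of $Dt^c$.
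\end{proof}

\section{Comparison with the periplectic Lie superalgebra}\label{sec:p}

\subsection{Supercharacters of $\mf p(n)$}
The Lie superalgebra $\mf p(n)$ consists of the endomorphisms of $\C^{n|n}$ that preserve a nondegenerate odd symmetric form. Its even part is $\gl(n)$. We consider finite-dimensional modules on which the even part integrates to $GL_n$. Their supercharacters are written in the variables $t_i=x_i^{-1}$, where $x_1,\dots,x_n$ are the usual coordinates on the diagonal torus. The natural module then has supercharacter $-\sum_j(t_j-t_j^{-1})$.

For $a\in X^+$, let $N(a)$ be the thin Kac module attached in \cite[\S3.1]{B+} to the weight $(-a_n,\dots,-a_1)$. Its supercharacter is $Rs_a$. Its socle $S(a)$ is simple, and every simple module is isomorphic to a unique $S(a)$ up to parity. The supercharacter of $S(a)$ has the form
\begin{equation}\label{eq:chi}
\chi_a=s_a+(\text{terms of degree}<|a|).
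\end{equation}
We need the following results. The first is the main theorem of \cite{IRS}. The others are from \cite[\S\S4, 5, 8]{B+}; see also \cite[\S2.2]{ES}, whose index $i$ is our $n-1-i$.
\begin{itemize}
\item[(P1)] The $\chi_a$, $a\in X^+$, form a basis of $\mc J$.
\item[(P2)] Tensoring with the natural module is a direct sum of exact functors $\Theta_i$, $i\in\Z$. If $i=\hat a_j$, then $\Theta_iN(a)$ has a filtration whose factors are, up to parity, those of $N(a+e_j)$ and $N(a-e_j)$ whose labels lie in $X^+$. If $i\notin\hat a$, then $\Theta_iN(a)=0$, and so $\Theta_iS(a)=0$.
\item[(P3)] For $a\ne b$, the modules $\Theta_iS(a)$ and $\Theta_iS(b)$ have no common composition factor, even up to parity.
\end{itemize}

For $\psi\in\mc J$, let $u_b(\psi)$ denote the coefficient of $\chi_b$ in $\psi$.

\begin{lem}\label{lem:P}
The functor $\Theta_i$ acts on supercharacters by $-\theta_i$. Moreover, for $b\in X^+$ and $\psi\in\mc J$ the following hold.
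\begin{enumerate}
\item If $\hat b$ contains no two consecutive integers and $u_b(\psi)\ne0$, then $\theta_{\hat b_1}\cdots\theta_{\hat b_n}\psi\ne0$.
\item If $i=\hat b_j$ and $i+1\notin\hat b$, then $u_{b+e_j}(\theta_i\psi)=u_b(\psi)$.
\end{enumerate}
\end{lem}

\begin{proof}
The tensor product of $N(a)$ with the natural module has supercharacter $-R\sum_j(s_{a+e_j}-s_{a-e_j})$. By (P2) and \eqref{eq:theta}, the operator induced by $\Theta_i$ agrees with $-\theta_i$ on each $Rs_a$. Every element of $\mc J$ is a linear combination of the $Rs_a$ plus an element of $\mc J$ of arbitrarily low degree. Both operators raise degrees by at most one, so they agree on $\mc J$.

(1) The operators $\theta_{\hat b_j}$ commute. If $c\ne b$, then some $\hat b_j$ is not in $\hat c$, so their product kills $\chi_c$ by (P2). By \eqref{eq:theta} and \eqref{eq:chi}, the product sends $\chi_b$ to a polynomial with top component $s_{b+(1,\dots,1)}\ne0$.

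(2) The top component of $\theta_i\chi_b$ is $s_{b+e_j}$, so $u_{b+e_j}(\theta_i\chi_b)=1$. By (P3), $u_{b+e_j}(\theta_i\chi_c)=0$ for all $c\ne b$.
\end{proof}

\subsection{The formula for zonal spherical functions}

\begin{thm}\label{thm:main}
For every $a\in X^+$, the zonal spherical function of the simple $\gl(n|n)$-module $L(a)$ equals the supercharacter of the simple $\mf p(n)$-module $S(a)$:
\[
\varphi_a=\chi_a .
\]
More generally, the spherical function of any triple $(M,\eta,\xi)$ is a linear combination of those $\chi_b$ for which $L(b)$ is a composition factor of $M$.
\end{thm}

\begin{proof}
By \eqref{eq:phi} and \eqref{eq:chi} we have $u_a(\varphi_a)=1$, so the first statement follows from the second. By Lemma~\ref{lem:J}(1) and (P1), the second amounts to the following assertion for each $b\in X^+$:
\begin{itemize}
\item[$(*_b)$] if $\tau$ is a triple on $M\in\mc F_0$ and $u_b(\varphi(\tau))\ne0$, then $[M:L(b)]\ne0$.
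\end{itemize}

Suppose first that $\hat b$ contains no two consecutive integers. If $u_b(\varphi(\tau))\ne0$, then Proposition~\ref{prop:transl} and Lemma~\ref{lem:P}(1) give
\[
\varphi(T_{\hat b_1}\cdots T_{\hat b_n}\tau)=\theta_{\hat b_1}\cdots\theta_{\hat b_n}\varphi(\tau)\ne0 .
\]
So $T_{\hat b_1}\cdots T_{\hat b_n}M\ne0$, and $(*_b)$ follows from Lemma~\ref{lem:G}(1) and exactness.

Any $\hat b$ can be brought to this form by repeatedly moving an element one step to the right into an unoccupied position. It is therefore enough to show that $(*_{b'})$ implies $(*_b)$ when $b'=b+e_j\in X^+$. Put $i=\hat b_j$. By Lemma~\ref{lem:G}(2), there is a unique $c$ with $[T_iL(c):L(b')]\ne0$.

Let $\tau$ be a triple on $M$ with $u_b(\varphi(\tau))\ne0$. By Proposition~\ref{prop:transl} and Lemma~\ref{lem:P}(2),
\[
u_{b'}(\varphi(T_i\tau))=u_{b'}(\theta_i\varphi(\tau))=u_b(\varphi(\tau))\ne0 .
\]
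By $(*_{b'})$ we have $[T_iM:L(b')]\ne0$, and hence $[M:L(c)]\ne0$. Taking $\tau=\tau_b$ in this argument shows that $c=b$. This proves $(*_b)$.
\end{proof}

\begin{cor}\label{cor:summand}
\begin{enumerate}
\item The spherical functions of all triples form the algebra $\mc J$, and the $\varphi_a$ form a basis of it.
\item The restriction of $L(a)$ to $\mf q(n)$ has a trivial direct summand, of either parity, if and only if $S(a)$ has nonzero superdimension.
\end{enumerate}
\end{cor}

\begin{proof}
Part (1) follows from Lemma~\ref{lem:J}(1), (P1) and Theorem~\ref{thm:main}. For (2), the invariant vector $\xi$ and the invariant functional $\eta$ of $L(a)$ are unique up to scalars. So a trivial summand exists if and only if $\eta(\xi)\ne0$. With the normalization \eqref{eq:phi}, $\eta(\xi)=\varphi_a(1,\dots,1)=\chi_a(1,\dots,1)$.
\end{proof}

\begin{rem}
Both answers are explicit. The decomposition numbers of thin Kac modules found in \cite{B+} determine $\chi_a$ from the polynomials $Rs_b$. The superdimension of $S(a)$, and in particular the condition for it to be nonzero, is given in terms of the caps of $a$ in \cite{ES}.
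\end{rem}

\begin{example}
Let $n\ge2$ and $a=(1,0,\dots,0)$, so that $L(a)=\mf{psl}(n|n)$. The vector $J$ and the functional $\eta_J$ pass to this subquotient of $\g$. By \eqref{eq:adjoint}, $\varphi_a=\sum_j(t_j-t_j^{-1})$, which is the supercharacter of the natural $\mf p(n)$-module with reversed parity. It vanishes at $(1,\dots,1)$, so the invariant line $\C J$ is not a direct summand of $\mf{psl}(n|n)$ over $\mf q(n)$.
\end{example}

\end{document}
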